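\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[One measurement and disjoint sets for nonlocal diffusion]{The Calder\'on problem for nonlocal diffusion with measurable coefficients: one measurement and disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

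\begin{document}

\begin{abstract}
We prove that one exterior measurement determines the conductivity $\gamma(x,t)$ of a nonlocal diffusion equation in the whole spacetime. The conductivity is only measurable and bounded between positive constants, and the exterior datum is explicit and independent of it. We also characterize equality of the Dirichlet-to-Neumann maps when sources and observations lie in two arbitrary open sets. Such data always determine the conductivity inside the domain. Outside it there is exactly one obstruction to uniqueness, which is governed by a scalar function of time. This gives a complete answer to a question of Lin, Railo and Zimmermann. We allow every dimension $n\geq1$, every order $0<s<1$ and every open set with nonempty exterior.

\medskip
\noindent{\bf Keywords.} Calder\'on problem, fractional conductivity, nonlocal diffusion, single measurement, partial data, lacunary series.

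\noindent{\bf Mathematics Subject Classification (2020)}: Primary 35R30; secondary 35R11, 42A55
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on \cite{Cal80} proposed to recover the conductivity $\gamma$ of a body from the \emph{Dirichlet-to-Neumann map} (DN map) of the equation $\Div(\gamma\nabla u)=0$. Rapidly oscillating voltages reveal the boundary values of $\gamma$ \cite{KV84}. Uniqueness in the interior holds for smooth conductivities when $n\geq3$ \cite{SU87}, and for bounded measurable ones in the plane \cite{AP06}. These theorems use infinitely many measurements. One measurement can suffice under strong prior information, for instance when $\gamma$ lies in a finite-dimensional class \cite{AlSS26}.

The nonlocal theory began with the work of Ghosh, Salo and Uhlmann \cite{GSU20} on the operator $(-\Delta)^s+q$, which rests on the \emph{unique continuation property} (UCP) of the fractional Laplacian. In that problem the leading part is known, and one measurement determines $q$ in the domain \cite{GRSU20}. The fractional conductivity equation, in which the leading coefficient is unknown, was introduced by Covi \cite{Cov20}. Conductivities that are also unknown in the exterior were recovered under Sobolev regularity assumptions in \cite{CRZ22,RZ24}, and uniqueness can fail when the source and observation sets are disjoint \cite{RZ23,RZ24}. Lin, Railo and Zimmermann \cite{LRZ25} treated the parabolic equation with regular time-dependent conductivities. Most recently, Uhlmann and Zimmermann \cite{UZ26} proved uniqueness for bounded measurable conductivities in the elliptic problem. The global uniqueness theorems of \cite{CRZ22,RZ24,LRZ25,UZ26} use infinitely many sources, placed in the set where the response is observed. In this article we study what happens when either of these two requirements is dropped.

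\subsection{Mathematical model and main results}

Throughout, $n\geq1$, $0<s<1$, $0<T<\infty$, and $\Omega\subset\R^n$ is any nonempty open set whose exterior $\Omega_e:=\R^n\setminus\overline\Omega$ is nonempty. We write $A_T:=A\times(0,T)$. The class $L^\infty_+$ consists of the essentially bounded functions with positive essential infimum. For a conductivity $\gamma\in L^\infty_+(\R^n_T)$ we always put $a:=\gamma^{1/2}$, and likewise $a_j:=\gamma_j^{1/2}$. We consider the problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu+\Div_s(\Theta_\gamma\nabla^su)=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u(\cdot,0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Div_s(\Theta_\gamma\nabla^s\,\cdot\,)$ is the operator associated with the bilinear form
\begin{equation}\label{eq:form}
B_\gamma(t;u,v):=\frac12\int_{\R^{2n}}a(x,t)a(y,t)k(x-y)(u(x)-u(y))(v(x)-v(y))\,dxdy,
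\end{equation}
and $k(z):=C_{n,s}|z|^{-n-2s}$ is the kernel of $(-\Delta)^s$. If $u_f$ solves \eqref{eq:main}, then the DN map is given by
\begin{equation}\label{eq:DN}
\langle\Lambda_\gamma f,g\rangle:=\int_0^TB_\gamma(t;u_f(t),g(t))\,dt.
\end{equation}
We denote by $\Lambda_\gamma f|_{W_T}$ the restriction of this functional to $g\in C_c^\infty(W_T)$. The following is Question~1 of \cite{LRZ25}.

\begin{question}\label{quest}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets, and suppose that
\begin{equation}\label{eq:same}
\Lambda_{\gamma_1}f|_{(W_2)_T}=\Lambda_{\gamma_2}f|_{(W_2)_T}\quad\text{for all }f\in C_c^\infty((W_1)_T).
\end{equation}
Must $\gamma_1$ and $\gamma_2$ agree in $\R^n_T$?
\end{question}

Theorem~1.1 of \cite{LRZ25} gives a positive answer when $W_1=W_2=W$, the set $\Omega$ is bounded in one direction and $s<\min(1,n/2)$. It requires the conductivities to be smooth in $W_T$, to have bounded continuous time derivatives, and to satisfy
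\begin{equation}\label{eq:LRZclass}
\gamma^{1/2}-1\in C([0,T];H^{4s+\varepsilon,\frac n{2s}}(\R^n))\quad\text{for some }\varepsilon>0.
\end{equation}
Our first theorem removes these assumptions on $\Omega$, $s$ and $\gamma$, and it replaces the DN map by its value at a single function. Fix $\alpha$ with $s<\alpha<\min(1,2s)$, and let
\begin{equation}\label{eq:Phi}
\Phi(\theta):=\sum_{\ell=1}^\infty N_\ell^{-\alpha}\cos(N_\ell\theta),\qquad N_\ell:=\ell!.
\end{equation}

\begin{theorem}[Global uniqueness from one measurement]\label{thm:one}
Let $W\subset\Omega_e$ be open, let $D\Subset W$ be a ball, and let $\chi\in C_c^\infty(W)$ equal $1$ in $D$. Set $f_*(x,t):=\chi(x)\Phi(x_1)$. If $\gamma_1,\gamma_2\in L^\infty_+(\R^n_T)$ satisfy
\[
\Lambda_{\gamma_1}f_*|_{D_T}=\Lambda_{\gamma_2}f_*|_{D_T},
\]
then $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$.
\end{theorem}

The datum $f_*$ is H\"older continuous and has finite energy. If smooth data are required, then two are enough.

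\begin{theorem}[Two smooth measurements]\label{thm:two}
Let $W\subset\Omega_e$ be a nonempty open set. There are time-independent data $f_1,f_2\in C_c^\infty(W)$, depending only on $W$, with the following property. If $\gamma_1,\gamma_2\in L^\infty_+(\R^n_T)$ satisfy $\Lambda_{\gamma_1}f_i|_{W_T}=\Lambda_{\gamma_2}f_i|_{W_T}$ for $i=1,2$, then $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$.
\end{theorem}

We do not know whether one smooth datum can suffice. Both theorems hold for the elliptic equation as well (Corollary~\ref{cor:elliptic}), so they also strengthen the uniqueness theorem of \cite{UZ26}.

We next turn to arbitrary sets $W_1,W_2$. For regular conductivities that are already known to agree in $(W_1\cup W_2)_T$, disjoint sets were treated in \cite[Section~7]{LRZ25}. The next theorem needs no such information.

\begin{theorem}[Characterization of equal partial data]\label{thm:char}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets and $\gamma_1,\gamma_2\in L^\infty_+(\R^n_T)$. Then \eqref{eq:same} holds if and only if there is a Lipschitz function $c\colon[0,T]\to(0,\infty)$ such that, almost everywhere,
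\begin{enumerate}[(a)]
\item $\gamma_1=\gamma_2$ in $\Omega_T$,
\item $a_2=c(t)a_1$ in $(W_1)_T$ and $a_2=c(t)^{-1}a_1$ in $(W_2)_T$,
\item $a_1(-\Delta)^s(a_2-a_1)=c'(t)/c(t)$ in $\Omega_T$.
\end{enumerate}
In this case, $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$ if and only if $c$ is constant.
\end{theorem}

Thus the conductivity in $\Omega_T$ is always determined. By (b), the function $c$ is constant if $W_1\cap W_2\neq\emptyset$, and also if the conductivities do not depend on time. Hence \emph{a time-independent conductivity in $L^\infty_+(\R^n)$ is globally determined for every choice of $W_1$ and $W_2$}, in contrast with the elliptic counterexamples of \cite{RZ23,RZ24}.

Nonconstant functions $c$ do occur. Let $\Gamma_s$ be the class of those $\gamma\in L^\infty_+(\R^n_T)$ for which, at almost every time, the functions $\gamma^{1/2}-1$ and $(-\Delta)^s(\gamma^{1/2}-1)$ are continuous and tend to zero at infinity. By the Sobolev embedding, $\Gamma_s$ contains all conductivities that satisfy \eqref{eq:LRZclass}.

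\begin{theorem}[Answer to Question~\ref{quest}]\label{thm:answer}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets.
\begin{enumerate}[(i)]
\item Suppose that $\overline\Omega$, $\overline{W_1}$, $\overline{W_2}$ are compact and pairwise disjoint. Then \eqref{eq:same} holds for two distinct conductivities with $\gamma_j-1\in C_c^\infty(\R^n\times[0,T])$. They can be taken arbitrarily close to $1$ in the uniform norm.
\item In every other configuration, \eqref{eq:same} and $\gamma_1,\gamma_2\in\Gamma_s$ imply $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:geometry} gives the corresponding necessary and sufficient condition for the full class $L^\infty_+(\R^n_T)$.

\medskip
\noindent\textbf{Ideas of the proof.}
The energy of an oscillation with frequency $N$ comes mostly from pairs of points at distance comparable to $1/N$. Widely separated frequencies therefore decouple in \eqref{eq:form}, however rough $\gamma$ is. Testing $\Lambda_\gamma f_*$ at the frequency $N_\ell$ and letting $\ell\to\infty$, we obtain $\gamma$ in $D_T$. This combines the oscillating data of \cite{KV84} with the idea of packing infinitely many inputs into one, which was used in the time variable for time-independent coefficients in \cite{CY02,KLLY21}. For Theorem~\ref{thm:two} we use analytic continuation around many small bumps instead. To pass from $D$ to $\R^n$, we compare the weighted solutions $a_ju_j$ and apply the UCP, as in \cite{RZ24,UZ26}.

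For Theorem~\ref{thm:char} we split the DN map into an instantaneous part and a memory part. The former yields (b). The latter, together with the UCP, relates the evolution operators of the two equations. Their behavior for short times gives (a), and their generators give (c). The conductivities are never differentiated, and the Lipschitz continuity of $c$ is forced by the data.

\subsection{Organization of the article}
Section~\ref{sec:prelim} contains notation and the UCP. In Section~\ref{sec:forward} we solve \eqref{eq:main} and decompose the DN map. Section~\ref{sec:ext} deals with the conductivity in the measurement sets, and Theorem~\ref{thm:char} is proved in Section~\ref{sec:int}. The remaining theorems are proved in Section~\ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and potentials}
All function spaces are real. We use the norm $\|u\|_{H^s}^2=\|u\|_{L^2}^2+\|(-\Delta)^{s/2}u\|_{L^2}^2$ on $H^s(\R^n)$, and $\widetilde H^s(A)$ is the closure of $C_c^\infty(A)$ in this norm. The constant $C_{n,s}$ is normalized by
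\begin{equation}\label{eq:normal}
\int_{\R^n}k(z)(1-\cos z_1)\,dz=1,
\end{equation}
see \cite[Section~3]{DPV12}. If $\gamma_0\leq\gamma\leq\gamma_0^{-1}$, then for a.e.\ $t$ we have
\begin{equation}\label{eq:bounds}
\gamma_0\|(-\Delta)^{s/2}u\|_{L^2}^2\leq B_\gamma(t;u,u)\leq\gamma_0^{-1}\|(-\Delta)^{s/2}u\|_{L^2}^2.
\end{equation}
When $\gamma\in L^\infty_+(\R^n)$ does not depend on time, we write $B_\gamma(u,v)$.

Let $\mathcal M_s$ be the space of real Radon measures $\mu$ with $\int(1+|y|)^{-n-2s}\,d|\mu|(y)<\infty$. It contains $L^p(\R^n)$ for $1\leq p\leq\infty$. We define
\[
K\mu(x):=\int_{\R^n}k(x-y)\,d\mu(y),\qquad x\notin\supp\mu.
\]
The distribution $(-\Delta)^s\mu$ is defined by duality, and it equals $-K\mu$ outside $\supp\mu$. If $\zeta\in\mathbb C^n$ and $|\zeta|\leq|x-y|/3$, then
\[
(x+\zeta-y)\cdot(x+\zeta-y)=|x-y|^2(1+\omega)\quad\text{with }|\omega|\leq7/9.
\]
Consequently,
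\begin{equation}\label{eq:holo}
\zeta\mapsto K\mu(x+\zeta)\ \text{ extends holomorphically to }\ |\zeta|<\tfrac13\dist(x,\supp\mu).
\end{equation}
In particular, $K\mu$ is real analytic. If the supports of $u,v\in H^s(\R^n)$ are a positive distance apart, then \eqref{eq:form} reduces to
\begin{equation}\label{eq:disjoint}
B_\gamma(u,v)=-\int_{\R^{2n}}a(x)a(y)k(x-y)v(x)u(y)\,dxdy=-\int avK(au)\,dx.
\end{equation}

\subsection{Unique continuation and a comparison identity}
The following form of the UCP goes back to Riesz \cite{Rie38}. See \cite{GSU20} for Sobolev functions and \cite{UZ26} for all functions in $\mathcal M_s$. Since we also need it for measures, we include a version of the classical moment argument.

\begin{lemma}[UCP]\label{lem:UCP}
Let $\mu\in\mathcal M_s$. If $\mu=0$ and $K\mu=0$ in a nonempty open set $D$, then $\mu=0$.
\end{lemma}

\begin{proof}
We have $\Delta|x|^{-p}=p(p+2-n)|x|^{-p-2}$ for $x\neq0$, and the coefficient is nonzero when $p>n$. Applying powers of $\Delta$ to $K\mu$, we find that
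\[
\int P(|x-y|^{-2})|x-y|^{-n-2s}\,d\mu(y)=0,\qquad x\in D,
\]
for every polynomial $P$. For fixed $x\in D$, the quantity $|x-y|^{-2}$ is bounded on $\supp\mu$. By the Weierstrass theorem, the identity thus holds for all continuous $P$ on $[0,\infty)$. The choice $P(\sigma)=\sigma^{-n/2-s}e^{-1/\sigma}$ shows that $e^{-|\cdot|^2}*\mu$ vanishes in $D$. This function is real analytic, so it vanishes in $\R^n$. Taking Fourier transforms gives $\mu=0$.
\end{proof}

\begin{lemma}[Comparison identity]\label{lem:compare}
Let $D\subset\R^n$ be open. Suppose that $\gamma_1,\gamma_2\in L^\infty_+(\R^n)$ and $u_1,u_2\in H^s(\R^n)$ satisfy $\gamma_1=\gamma_2$ and $u_1=u_2$ a.e.\ in $D$. Then, for all $\psi\in C_c^\infty(D)$,
\[
B_{\gamma_2}(u_2,\psi)-B_{\gamma_1}(u_1,\psi)=\int_Da_1\psi\,\big[u_1K(a_2-a_1)-K(a_2u_2-a_1u_1)\big]\,dx.
\]
\end{lemma}

\begin{proof}
The integrals over $D\times D$ cancel, and those over $D^c\times D^c$ are zero. By symmetry, the remaining part of $B_{\gamma_j}(u_j,\psi)$ is
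\[
\int_Da_1(x)\psi(x)\int_{D^c}k(x-y)a_j(y)\big(u_1(x)-u_j(y)\big)\,dydx.
\]
Subtracting these two expressions proves the identity.
\end{proof}

\section{The forward problem and the DN map}\label{sec:forward}

Let $\gamma\in L^\infty_+(\R^n_T)$. Put $V:=\widetilde H^s(\Omega)$ and $H:=L^2(\Omega)$, and extend the elements of $H$ by zero. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$. The space $V$ is dense in $H$. The forms $B_\gamma(t;\cdot,\cdot)$ are measurable in $t$, and by \eqref{eq:bounds} they are uniformly bounded on $V$ and satisfy
\[
B_\gamma(t;v,v)+\gamma_0\|v\|^2\geq\gamma_0\|v\|_{H^s}^2.
\]
These are the hypotheses of Lions' theorem \cite[Chapter~XVIII, \S\S1 and 3]{DL92}. It states that for $0\leq\tau<T$, $h\in H$ and $F\in L^2(\tau,T;V^*)$ there is a unique $w\in L^2(\tau,T;V)\cap H^1(\tau,T;V^*)$ with
\begin{equation}\label{eq:abstract}
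\langle w',v\rangle+B_\gamma(t;w,v)=\langle F,v\rangle\quad\text{for a.e.\ $t$ and all }v\in V,\qquad w(\tau)=h,
\end{equation}
and that $w$ depends continuously on $(h,F)$. Any functions $w,z$ in this space belong to $C([\tau,T];H)$, and $(w,z)$ is absolutely continuous with derivative $\langle w',z\rangle+\langle z',w\rangle$.

\begin{definition}[Solutions and the DN map]
For $f\in L^2(0,T;\widetilde H^s(\Omega_e))$, the solution of \eqref{eq:main} is $u_f:=f+w$, where $w$ solves \eqref{eq:abstract} with $\tau=0$, $h=0$ and $F(t)=-B_\gamma(t;f(t),\cdot)$. The DN map is the bounded bilinear form \eqref{eq:DN} on $L^2(0,T;\widetilde H^s(\Omega_e))$.
\end{definition}

\begin{remark}
For smooth data this is the definition of \cite{LRZ25}. By density, \eqref{eq:same} extends to all $f\in L^2(0,T;\widetilde H^s(W_1))$. We shall see that $f_*\in\widetilde H^s(W)$, so Theorem~\ref{thm:one} contains \cite[Theorem~1.1]{LRZ25}.
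\end{remark}

For $0\leq\tau\leq t\leq T$ we define the \emph{evolution operator} by $U_\gamma(t,\tau)h:=w(t)$, where $w$ solves \eqref{eq:abstract} with $F=0$. In particular, $U_\gamma(t,t)$ is the identity.

\begin{lemma}\label{lem:U}
The operators $U_\gamma(t,\tau)$ are contractions on $H$. For every $h\in H$, the map $(t,\tau)\mapsto U_\gamma(t,\tau)h$ is continuous on $\{0\leq\tau\leq t\leq T\}$. If $F\in L^2(0,T;H)$, then the solution of \eqref{eq:abstract} with $w(0)=0$ is
\begin{equation}\label{eq:Duhamel}
w(t)=\int_0^tU_\gamma(t,\tau)F(\tau)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Write $U=U_\gamma$ and $w=U(\cdot,\tau)h$. Testing the equation with $w$ shows that $\|w(t)\|$ is nonincreasing. If $h\in V$, then
\[
\frac12\frac d{dt}\|w-h\|^2=-B_\gamma(t;w,w)+B_\gamma(t;w,h)\leq\frac14B_\gamma(t;h,h),
\]
and hence $\|U(t,\tau)h-h\|^2\leq C(t-\tau)\|h\|_{H^s}^2$. By density, for every $h\in H$ we have $U(t,\tau)h\to h$ uniformly as $t-\tau\to0$. For $\tau\leq\tau'\leq t$, uniqueness gives $U(t,\tau)=U(t,\tau')U(\tau',\tau)$, so
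\[
\|U(t,\tau)h-U(t,\tau')h\|\leq\|U(\tau',\tau)h-h\|.
\]
Together with the continuity in $t$, these two facts prove joint continuity.

To prove \eqref{eq:Duhamel}, fix $t$ and $h\in H$. Let $z$ solve the backward problem $-\langle z',v\rangle+B_\gamma(\,\cdot\,;z,v)=0$ on $(0,t)$ with $z(t)=h$. The product rule gives $(U(t,\tau)g,h)=(g,z(\tau))$ for all $g\in H$. For the solution $w$ with source $F$, it gives $(w(t),h)=\int_0^t(F(\tau),z(\tau))\,d\tau$. These two identities imply \eqref{eq:Duhamel}.
\end{proof}

For $x\in\Omega_e$ let $k_x:=k(x-\cdot)|_\Omega$. The map $x\mapsto k_x$ is continuous from $\Omega_e$ to $H$. Regarding $a(t)$ as a multiplication operator on $H$, we set
\[
S_\gamma(t,\tau):=a(t)U_\gamma(t,\tau)a(\tau),\qquad
M_\gamma(x,t;y,\tau):=a(x,t)a(y,\tau)\big(S_\gamma(t,\tau)k_y,k_x\big).
\]
The kernel $M_\gamma$ is bounded when $x$ and $y$ stay in a compact subset of $\Omega_e$.

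\begin{proposition}[Decomposition of the DN map]\label{prop:decomp}
For all $f,g\in C_c^\infty((\Omega_e)_T)$,
\begin{equation}\label{eq:decomp}
\begin{split}
\langle\Lambda_\gamma f,g\rangle={}&\int_0^TB_\gamma(t;f(t),g(t))\,dt\\
&-\int_0^T\!\!\int_0^t\int_{\Omega_e\times\Omega_e}M_\gamma(x,t;y,\tau)g(x,t)f(y,\tau)\,dxdy\,d\tau dt.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $w=u_f-f$. By \eqref{eq:disjoint}, the source in the equation for $w$ is
\[
F(\tau)=\int_{\Omega_e}a(y,\tau)f(y,\tau)\,a(\tau)k_y\,dy\in H,
\]
and
\[
B_\gamma(t;w(t),g(t))=-\int_{\Omega_e}a(x,t)g(x,t)\big(a(t)w(t),k_x\big)\,dx.
\]
Insert \eqref{eq:Duhamel} and apply Fubini's theorem.
\end{proof}

\section{Exterior determination}\label{sec:ext}

In the first two subsections the time is fixed, and the equation in $\Omega$ plays no role.

\subsection{The lacunary datum}
Since $N_{\ell+1}\geq2N_\ell$, the function \eqref{eq:Phi} satisfies
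\begin{equation}\label{eq:holder}
|\Phi(\theta+h)-\Phi(\theta)|\leq\sum_\ell N_\ell^{-\alpha}\min(2,N_\ell|h|)\leq C|h|^\alpha.
\end{equation}
As $\alpha>s$, the function $f_*$ has finite energy. It has compact support in $W$, so $f_*\in\widetilde H^s(W)$. Separating the $\ell$th term of the series, we also get
\begin{equation}\label{eq:scale}
N_\ell^\alpha\big(\Phi(\theta+h/N_\ell)-\Phi(\theta)\big)=\cos(N_\ell\theta+h)-\cos(N_\ell\theta)+o(1)
\end{equation}
as $\ell\to\infty$, for fixed $h$ and uniformly in $\theta$. Indeed, the error is at most
\[
|h|\sum_{i<\ell}(N_i/N_\ell)^{1-\alpha}+2\sum_{i>\ell}(N_\ell/N_i)^\alpha\leq C\big(|h|\ell^{\alpha-1}+\ell^{-\alpha}\big).
\]
Taking $h=\pi$ and $\theta\in2\pi N_\ell^{-1}\mathbb Z$ in \eqref{eq:scale}, we see that $\Phi$ is not Lipschitz on any interval.

\begin{lemma}[Reconstruction formula]\label{lem:lacunary}
Let $D$ be a ball and $\gamma\in L^\infty_+(\R^n)$. Suppose that $u\in H^s(\R^n)$ satisfies $u(x)=\Phi(x_1)$ a.e.\ in $D$. For $\psi\in C_c^\infty(D)$, put $\psi_\ell(x):=\psi(x)\cos(N_\ell x_1)$. Then
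\[
\lim_{\ell\to\infty}2N_\ell^{\alpha-2s}B_\gamma(u,\psi_\ell)=\int_D\gamma\psi\,dx.
\]
\end{lemma}

\begin{proof}
Write $N=N_\ell$ and $\delta=\dist(\supp\psi,\partial D)$. The region $|x-y|\geq\delta$ contributes at most $C_\delta\|u\|_{L^2}\|\psi\|_{L^2}$ to $|B_\gamma(u,\psi_\ell)|$. This is negligible, because $\alpha<2s$. If $|x-y|<\delta$ and $\psi_\ell(x)\neq\psi_\ell(y)$, then both points lie in $D$. The substitution $y=x+z/N$ therefore gives
\[
2N^{\alpha-2s}B_\gamma(u,\psi_\ell)=\int_{|z|<\delta N}k(z)I_\ell(z)\,dz+o(1),
\]
where
\[
I_\ell(z):=\int_Da(x)a(x+\tfrac zN)\,N^\alpha\big(\Phi(x_1+\tfrac{z_1}N)-\Phi(x_1)\big)\big(\psi_\ell(x+\tfrac zN)-\psi_\ell(x)\big)\,dx.
\]
By \eqref{eq:holder}, we have $|I_\ell(z)|\leq C|z|^\alpha\min(1,|z|)$ uniformly in $\ell$. This bound is integrable against $k$, since $\alpha<2s<\alpha+1$.

Now fix $z$. Then $a(\cdot+z/N)\to a$ in $L^1(D)$ and $\psi(\cdot+z/N)\to\psi$ uniformly. Using \eqref{eq:scale}, we obtain
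\begin{align*}
I_\ell(z)&=\int_D\gamma\psi\,\big(\cos(Nx_1+z_1)-\cos(Nx_1)\big)^2\,dx+o(1)\\
&=(1-\cos z_1)\int_D\gamma\psi\,\big(1-\cos(2Nx_1+z_1)\big)\,dx+o(1).
\end{align*}
By the Riemann--Lebesgue lemma, $I_\ell(z)\to(1-\cos z_1)\int_D\gamma\psi\,dx$. Dominated convergence and \eqref{eq:normal} finish the proof.
\end{proof}

\subsection{Two smooth data}\label{sec:smooth}
We first construct the data of Theorem~\ref{thm:two}. Fix a ball $D\Subset W$ and a compact nowhere dense set $E\subset D$ of positive measure. Choose distinct points $p_\ell\in D\setminus E$, $\ell\geq1$, such that $\dist(p_\ell,E)\to0$ and every point of $E$ is the limit of a subsequence. Set
\[
d_\ell:=\dist\big(p_\ell,\,E\cup\partial D\cup\{p_i:i\neq\ell\}\big),\qquad r_\ell:=\frac{d_\ell}{100\,\ell},\qquad D_\ell:=\{|x-p_\ell|<r_\ell\}.
\]
Then $d_\ell>0$ and $d_\ell\to0$. Let $f_1\in C_c^\infty(D)$ be nonnegative with $\{f_1>0\}=\bigcup_\ell D_\ell$. A sum of bump functions with rapidly decreasing amplitudes has this property. Since $r_i\leq|p_i-p_\ell|/100$ for $i\neq\ell$, we have
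\begin{equation}\label{eq:isolated}
\supp f_1\cap\{|x-p_\ell|<d_\ell/2\}=\overline{D_\ell}.
\end{equation}
Finally, let $f_2$ be any nonzero function in $C_c^\infty(W\setminus\overline D)$.

\begin{lemma}\label{lem:smooth}
For $j=1,2$, let $\gamma_j\in L^\infty_+(\R^n)$, and let $u_j,v_j\in H^s(\R^n)$ satisfy $u_j=f_1$ and $v_j=f_2$ a.e.\ in $W$. If
\[
B_{\gamma_1}(u_1,\psi)=B_{\gamma_2}(u_2,\psi)\quad\text{and}\quad B_{\gamma_1}(v_1,\psi)=B_{\gamma_2}(v_2,\psi)
\]
for all $\psi\in C_c^\infty(D)$, then $\gamma_1=\gamma_2$ a.e.\ in $D$.
\end{lemma}

\begin{proof}
The functions $h_j:=K(a_jv_j)$ are real analytic in $D$, and $a_1h_1=a_2h_2$ a.e.\ in $D$ by \eqref{eq:disjoint}. Lemma~\ref{lem:UCP} gives $h_1\not\equiv0$, so the zero set $Z$ of $h_1$ has measure zero. Thus $\rho:=h_2/h_1$ is real analytic in $D\setminus Z$, and $a_1=\rho a_2$ a.e.\ in $D$. Applying \eqref{eq:disjoint} to $u_j$, we find that
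\begin{equation}\label{eq:rho}
\rho K(a_1u_1)=K(a_2u_2)\quad\text{in }D\setminus(Z\cup\supp f_1).
\end{equation}

Fix $p\in E\setminus Z$. We claim that $\rho(p)^2=1$. The function $\rho$ extends holomorphically to a complex neighborhood of $p$. We consider large $\ell$ in a subsequence with $p_\ell\to p$. Put $\nu:=n+2s$, and let $\mu_\ell$ be the probability measure on $\{|y|<r_\ell\}$ whose density is proportional to $(a_2f_1)(p_\ell+y)$. The function
\[
G_\ell(\zeta):=\int\big(\rho(p_\ell+\zeta e_1)\rho(p_\ell+y)-1\big)\Big(1-\frac{2y_1}\zeta+\frac{|y|^2}{\zeta^2}\Big)^{-\nu/2}d\mu_\ell(y)
\]
is holomorphic in the annulus $3r_\ell<|\zeta|<d_\ell/6$.

Evaluate \eqref{eq:rho} at $p_\ell+\zeta e_1$ for real $\zeta\in(3r_\ell,d_\ell/6)$, and split both potentials into integrals over $D_\ell$ and over its complement. The contribution of $D_\ell$ to $\rho K(a_1u_1)-K(a_2u_2)$ is a positive constant times $\zeta^{-\nu}G_\ell(\zeta)$. By \eqref{eq:isolated} and \eqref{eq:holo}, the other contribution extends holomorphically to the disc $|\zeta|<d_\ell/6$. Hence $G_\ell(\zeta)=\zeta^\nu R_\ell(\zeta)$ for these real $\zeta$, where $R_\ell$ is holomorphic in the disc.

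This identity persists in the annulus slit along the negative axis. By continuity, $|G_\ell(\zeta)|=|\zeta|^\nu|R_\ell(\zeta)|$ in the whole annulus. The maximum principle for $R_\ell$ now gives
\[
\max_{|\zeta|=d_\ell/20}|G_\ell|\leq2^{-\nu}\max_{|\zeta|=d_\ell/10}|G_\ell|.
\]
Since $d_\ell\to0$ and $r_\ell/d_\ell\to0$, both maxima tend to $|\rho(p)^2-1|$. This proves the claim.

The real analytic function $h_1^2-h_2^2$ thus vanishes on the set $E\setminus Z$ of positive measure, and hence in all of $D$. It follows that $\gamma_1=\rho^2\gamma_2=\gamma_2$ a.e.\ in $D$.
\end{proof}

\subsection{Arbitrary measurement sets}
From now on we abbreviate $B_{\gamma_j}$, $U_{\gamma_j}$, $S_{\gamma_j}$ and $M_{\gamma_j}$ by $B_j$, $U_j$, $S_j$ and $M_j$.

\begin{proposition}\label{prop:ext}
Suppose that $\gamma_1,\gamma_2\in L^\infty_+(\R^n_T)$ satisfy \eqref{eq:same}. Then there is $c\in L^\infty_+((0,T))$ such that condition (b) of Theorem~\ref{thm:char} holds and
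\begin{equation}\label{eq:S}
S_2(t,\tau)=\frac{c(t)}{c(\tau)}S_1(t,\tau)\quad\text{for a.e.\ $(t,\tau)$ with }\tau<t.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma\in(0,T)$. If $f\in C_c^\infty(W_1\times(0,\sigma))$ and $g\in C_c^\infty(W_2\times(\sigma,T))$, then the first term in \eqref{eq:decomp} vanishes. Letting $\sigma$ run through the rationals, we deduce from \eqref{eq:same} that
\begin{equation}\label{eq:M}
M_1(x,t;y,\tau)=M_2(x,t;y,\tau)\quad\text{for a.e.\ }x\in W_2,\ y\in W_1,\ \tau<t.
\end{equation}
So the second terms in \eqref{eq:decomp} agree for all $f\in C_c^\infty((W_1)_T)$ and $g\in C_c^\infty((W_2)_T)$. By \eqref{eq:same}, the first terms agree as well.

Let $O_i\Subset W_i$ be balls with disjoint closures. Every product of test functions on $O_2$, $O_1$ and $(0,T)$ can be written as $g(x,t)f(y,t)$. Hence \eqref{eq:disjoint} gives
\[
a_1(x,t)a_1(y,t)=a_2(x,t)a_2(y,t)
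\]
a.e.\ in $O_2\times O_1\times(0,T)$. Countably many such sets $O_2\times O_1$ cover $W_2\times W_1$ outside the diagonal. Therefore $(a_2/a_1)(y,t)=(a_1/a_2)(x,t)$ a.e.\ in $W_2\times W_1\times(0,T)$. By Fubini's theorem, both sides equal a function $c(t)$, which is (b).

Inserting (b) into \eqref{eq:M}, we obtain for a.e.\ $(t,\tau)$ that
\[
\big(S_2(t,\tau)k_y,k_x\big)=\frac{c(t)}{c(\tau)}\big(S_1(t,\tau)k_y,k_x\big).
\]
This holds for almost all $(x,y)\in W_2\times W_1$, and then for all of them by continuity. If $h\in H$ is orthogonal to $k_x$ for every $x\in W_i$, then $Kh=0$ in $W_i$, so $h=0$ by Lemma~\ref{lem:UCP}. Each family $\{k_x:x\in W_i\}$ thus spans a dense subspace of $H$, and \eqref{eq:S} follows.
\end{proof}

\section{Interior determination}\label{sec:int}

We begin with an observation. Suppose that $\gamma_1=\gamma_2$ a.e.\ in $\Omega_T$, and put
\[
P:=a_1K(a_2-a_1)=-a_1(-\Delta)^s(a_2-a_1)\quad\text{in }\Omega_T.
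\]
This function is bounded on $O_T$ for every $O\Subset\Omega$. If $v\in V$, then $(a_2-a_1)v=0$. Lemma~\ref{lem:compare} with $D=\Omega$ therefore gives, for a.e.\ $t$,
\begin{equation}\label{eq:P}
B_2(t;v,\psi)-B_1(t;v,\psi)=\int_\Omega P(x,t)v\psi\,dx,\qquad v\in V,\ \psi\in C_c^\infty(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
In Steps 1--3 we assume \eqref{eq:same} and take $c$ from Proposition~\ref{prop:ext}, so that (b) holds. We fix $h\in H$ with $h>0$ a.e.\ in $\Omega$.

\medskip
\noindent\emph{Step 1. $\gamma_1=\gamma_2$ in $\Omega_T$.}
Define $p:=ca_1/a_2$ and $q:=a_1/(ca_2)$ in $\Omega_T$. Then \eqref{eq:S} reads
\begin{equation}\label{eq:pq}
U_2(t,\tau)=p(t)U_1(t,\tau)q(\tau).
\end{equation}
Almost every $\tau$ has the following two properties: \eqref{eq:pq} holds for a.e.\ $t>\tau$, and $\tau$ is a Lebesgue point of the bounded $H$-valued function $t\mapsto p(t)h$. Fix such a $\tau$. Since multiplication operators commute, for a.e.\ $t>\tau$ we have
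\[
\|q(\tau)p(t)h-h\|\leq\|p\|_{L^\infty}\|q(\tau)h-U_1(t,\tau)q(\tau)h\|+\|U_2(t,\tau)h-h\|.
\]
By Lemma~\ref{lem:U}, the right-hand side tends to zero as $t\downarrow\tau$. Averaging over $t\in(\tau,\tau+\delta)$ and letting $\delta\to0$ yields $q(\tau)p(\tau)h=h$. As $pq=\gamma_1/\gamma_2$ and $h>0$, this proves (a). Identity \eqref{eq:pq} now becomes
\begin{equation}\label{eq:UU}
U_2(t,\tau)=\frac{c(t)}{c(\tau)}U_1(t,\tau).
\end{equation}

\medskip
\noindent\emph{Step 2. Regularity of $c$.}
Fix a nonzero $\phi\in V$. By Lemma~\ref{lem:U}, there is $\delta>0$ such that $(U_1(t,\tau)\phi,\phi)\geq\|\phi\|^2/2$ whenever $0\leq t-\tau\leq\delta$. For a.e.\ $\tau$, identity \eqref{eq:UU} gives
\[
c(t)=c(\tau)\frac{(U_2(t,\tau)\phi,\phi)}{(U_1(t,\tau)\phi,\phi)}\quad\text{for a.e.\ }t\in(\tau,\min(\tau+\delta,T)).
\]
The right-hand side is absolutely continuous in $t$, and these intervals cover $(0,T)$. After a change on a null set, $c$ is therefore locally absolutely continuous. By continuity, \eqref{eq:UU} then holds for all $0<\tau\leq t<T$.

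\medskip
\noindent\emph{Step 3. Proof of (c).}
Fix $\tau\in(0,T)$. Put $w_j:=U_j(\cdot,\tau)h$ and $\kappa:=c/c(\tau)$, so that $w_2=\kappa w_1$. For $\psi\in C_c^\infty(\Omega)$, the equations for $w_1,w_2$ and \eqref{eq:P} give
\begin{align*}
0=\frac d{dt}(w_2,\psi)+B_2(t;w_2,\psi)&=\kappa'(w_1,\psi)+\kappa\big[B_2(t;w_1,\psi)-B_1(t;w_1,\psi)\big]\\
&=\kappa\int_\Omega\Big(\frac{c'}c+P\Big)w_1\psi\,dx
\end{align*}
for a.e.\ $t>\tau$. Hence, for a.e.\ $t$ and all rational $\tau\in(0,t)$,
\[
\Big(\frac{c'(t)}{c(t)}+P(\cdot,t)\Big)U_1(t,\tau)h=0\quad\text{a.e.\ in }\Omega.
\]
As $\tau\uparrow t$, we have $U_1(t,\tau)h\to h$ in $H$. Since $h>0$, we conclude that $P=-c'/c$, which is (c). The bound for $P$ on any set $O_T$ with $O\Subset\Omega$ shows that $c'$ is bounded. Thus $c$ extends to a positive Lipschitz function on $[0,T]$.

\medskip
\noindent\emph{Step 4. The final assertion.}
Assume (a)--(c). If $c$ is constant, then for a.e.\ $t$ the bounded function $a_2-a_1$ and its potential both vanish in $\Omega$. Lemma~\ref{lem:UCP} gives $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$. Conversely, if $\gamma_1=\gamma_2$, then $c=1$ by (b).

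\medskip
\noindent\emph{Step 5. Conditions (a)--(c) imply \eqref{eq:same}.}
If $W_1\cap W_2\neq\emptyset$, then (b) gives $c=1$, and $\gamma_1=\gamma_2$ by Step~4. So let $W_1\cap W_2=\emptyset$, and take $f\in C_c^\infty((W_1)_T)$ and $g\in C_c^\infty((W_2)_T)$. By \eqref{eq:disjoint} and (b), the first term in \eqref{eq:decomp} is the same for both conductivities. By \eqref{eq:P}, (c) and density,
\[
B_2(t;v,\psi)=B_1(t;v,\psi)-\frac{c'(t)}{c(t)}(v,\psi)\quad\text{for all }v,\psi\in V.
\]
Hence $cw$ solves the homogeneous equation for $\gamma_2$ whenever $w$ solves the one for $\gamma_1$. Uniqueness gives \eqref{eq:UU}. Together with (a) and (b), this implies \eqref{eq:M}, so the second terms in \eqref{eq:decomp} also agree.
\end{proof}

\section{Global uniqueness and counterexamples}\label{sec:global}

\subsection{One or two measurements}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
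Let $u_j$ solve \eqref{eq:main} with conductivity $\gamma_j$ and datum $f_*$. We test the hypothesis with products $\eta(t)\psi(x)$ and use the separability of $\widetilde H^s(D)$. For every $t$ outside a null set, this gives
\begin{equation}\label{eq:slice}
B_1(t;u_1(t),\psi)=B_2(t;u_2(t),\psi)\quad\text{for all }\psi\in C_c^\infty(D).
\end{equation}
We may also assume that $\gamma_j(\cdot,t)\in L^\infty_+(\R^n)$, that $u_j(t)\in H^s(\R^n)$, and that $u_j(t)=f_*$ in $W$. Fix such a $t$ and omit it from the notation.

By Lemma~\ref{lem:lacunary}, we have $\gamma_1=\gamma_2$ a.e.\ in $D$. Lemma~\ref{lem:compare} and \eqref{eq:slice} then yield
\begin{equation}\label{eq:last}
f_*K(a_2-a_1)=K(a_2u_2-a_1u_1)\quad\text{in }D.
\end{equation}
Both potentials are real analytic in $D$. If $K(a_2-a_1)$ were nonzero at a point of $D$, then $f_*$ would be smooth near that point. This is impossible, because $\Phi$ is not Lipschitz on any interval. Hence $K(a_2-a_1)=0$ in $D$, and Lemma~\ref{lem:UCP} gives $a_1=a_2$ a.e.\ in $\R^n$.
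\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $D$, $f_1$ and $f_2$ from Section~\ref{sec:smooth}. For a.e.\ $t$, identity \eqref{eq:slice} holds for both data, and Lemma~\ref{lem:smooth} gives $\gamma_1=\gamma_2$ a.e.\ in $D$. Thus \eqref{eq:last} holds with $f_1$ in place of $f_*$, where $u_j$ now has datum $f_1$. Since $f_1$ vanishes near $\partial D$, the real analytic right-hand side is zero throughout $D$. Therefore $K(a_2-a_1)=0$ in the open set $\{f_1>0\}$, and Lemma~\ref{lem:UCP} applies.
\end{proof}

After \eqref{eq:slice}, these proofs use only that the solutions belong to $H^s(\R^n)$ and equal the data in $W$. They therefore apply without change to the elliptic DN map of \cite{UZ26}. For bounded $\Omega$, this map is defined by $\langle\Lambda^{\rm ell}_\gamma f,g\rangle:=B_\gamma(u,g)$, where $u-f\in V$ and $B_\gamma(u,\cdot)=0$ on $V$.

\begin{corollary}[The elliptic problem]\label{cor:elliptic}
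Let $\Omega$ be bounded. A conductivity $\gamma\in L^\infty_+(\R^n)$ is determined a.e.\ in $\R^n$ by $\Lambda^{\rm ell}_\gamma f_*|_D$. It is also determined by the pair $\Lambda^{\rm ell}_\gamma f_1|_W$, $\Lambda^{\rm ell}_\gamma f_2|_W$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:answer}}

\begin{proof}
(i): Choose $\chi_0,\chi_1,\chi_2\in C_c^\infty(\R^n;[0,1])$ with pairwise disjoint supports that equal $1$ on $\Omega$, $W_1$ and $W_2$, respectively. Let $O$ be a ball whose closure avoids these supports, and put $\Sigma:=\supp\chi_0$.

The functions $K\phi|_\Sigma$ with $\phi\in C_c^\infty(O)$ are dense in $C(\Sigma)$. Indeed, a finite measure $\mu$ on $\Sigma$ that annihilates them satisfies $K\mu=0$ in $O$, and so vanishes by Lemma~\ref{lem:UCP}. Given $\delta>0$, we can thus find $\phi_0,\phi_1,\phi_2\in C_c^\infty(O)$ with
\[
|K\phi_0-1|\leq\delta,\qquad|K(\chi_i-\phi_i)|\leq\delta\quad(i=1,2)\qquad\text{on }\Sigma.
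\]
For $0<\varepsilon\leq1$, set $c(t):=e^{-\varepsilon t}$ and
\[
m:=\varepsilon\phi_0+(c-1)(\chi_1-\phi_1)+(c^{-1}-1)(\chi_2-\phi_2).
\]
Since $|c^{\pm1}-1|\leq\varepsilon Te^T$, we have
\[
|\varepsilon^{-1}Km-1|\leq(1+2Te^T)\delta\quad\text{on }\Sigma\times[0,T].
\]
For small $\delta$ we may therefore define
\[
a_1:=1+\chi_0\Big(\frac{\varepsilon}{Km}-1\Big),\qquad a_2:=a_1+m.
\]
Then $a_j-1\in C_c^\infty(\R^n\times[0,T])$. These two functions are as small as we like in the uniform norm if we choose first $\delta$ and then $\varepsilon$ small.

In $\Omega_T$ we have $m=0$ and $a_1(-\Delta)^sm=-a_1Km=-\varepsilon=c'/c$. Moreover, $(a_1,a_2)=(1,c)$ in $(W_1)_T$ and $(a_1,a_2)=(1,c^{-1})$ in $(W_2)_T$. The conductivities $\gamma_j=a_j^2$ are thus distinct, and they satisfy \eqref{eq:same} by Theorem~\ref{thm:char}.

\medskip
(ii): By Theorem~\ref{thm:char}, it is enough to show that $c$ is constant. If $\Omega$ is unbounded, then letting $|x|\to\infty$ in (c) gives $c'=0$ a.e. If $W_1$ or $W_2$ is unbounded, then letting $|x|\to\infty$ in (b) gives $c=1$. Finally, for a.e.\ $t$ the continuous function $a_2/a_1$ takes the values $1$, $c(t)$ and $c(t)^{-1}$ on $\overline\Omega$, $\overline{W_1}$ and $\overline{W_2}$, respectively. If two of these sets meet, then $c=1$ again.
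\end{proof}

\subsection{Counterexamples in the measurable class}
Without continuity and decay, the answer to Question~\ref{quest} is decided by a time-independent condition on the three sets.

\begin{proposition}\label{prop:geometry}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. There are distinct $\gamma_1,\gamma_2\in L^\infty_+(\R^n_T)$ satisfying \eqref{eq:same} if and only if there are $m\in L^\infty(\R^n)$, $\sigma\in\{-1,1\}$ and $\delta>0$ such that
\begin{equation}\label{eq:geometry}
\begin{gathered}
m=0\quad\text{and}\quad\delta\leq Km\leq\delta^{-1}\quad\text{in }\Omega,\\
\sigma m\geq\delta\quad\text{in }W_1,\qquad\sigma m\leq-\delta\quad\text{in }W_2.
\end{gathered}
\end{equation}
This condition holds, in particular, if $\Omega$ lies between two parallel hyperplanes, $W_1\cap W_2=\emptyset$ and $\dist(W_1\cup W_2,\Omega)>0$.
\end{proposition}

\begin{proof}
Suppose that $\gamma_1\neq\gamma_2$ satisfy \eqref{eq:same}. The function $c$ of Theorem~\ref{thm:char} is not constant, and $c'=0$ a.e.\ on $\{c=1\}$. So there is a time $t$ with $c(t)\neq1$ and $c'(t)\neq0$ at which (a)--(c) and the ellipticity bounds hold. One of the functions $m=\pm(a_2-a_1)(\cdot,t)$ then satisfies \eqref{eq:geometry}.

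Conversely, assume \eqref{eq:geometry} and let $c(t):=e^{2\sigma T-t}$. Then $\sigma(c-1)>0$ on $[0,T]$ and $c'/c=-1$. Define
\[
a_1:=\frac1{Km}\ \text{ in }\Omega,\qquad a_1:=\frac m{c-1}\ \text{ in }W_1,\qquad a_1:=\frac m{c^{-1}-1}\ \text{ in }W_2,
\]
and $a_1:=1+\|m\|_{L^\infty}$ elsewhere. Both $a_1$ and $a_2:=a_1+m$ belong to $L^\infty_+(\R^n_T)$. They are distinct and satisfy (a)--(c).

For the last assertion, let $d:=\dist(W_1\cup W_2,\Omega)$, let $L$ be the distance between the hyperplanes, and put $A:=\{d/4<\dist(\cdot,\Omega)<3d/4\}$. Starting from any $x\in\Omega$ and moving perpendicularly to the hyperplanes, we reach a point $y$ with $\dist(y,\Omega)=d/2$ and $|x-y|\leq L+d/2$. The ball of radius $d/4$ about $y$ lies in $A$. Hence $K\one_A$ has a positive lower bound in $\Omega$. The potentials $K\one_A$, $K\one_{W_1}$ and $K\one_{W_2}$ are bounded in $\Omega$, because the three sets have positive distance from $\Omega$. Therefore $m=\one_{W_1}-\one_{W_2}+\lambda\one_A$ satisfies \eqref{eq:geometry} for large $\lambda$.
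\end{proof}

\begin{thebibliography}{GRSU20}

\bibitem[AlSS26]{AlSS26}
G.~S. Alberti, S.~Sanna, and M.~Santacesaria.
Inverse problems with a single random measurement.
\emph{arXiv:2612.13517}, 2026.

\bibitem[AP06]{AP06}
K.~Astala and L.~P\"aiv\"arinta.
Calder\'on's inverse conductivity problem in the plane.
\emph{Ann. of Math. (2)}, 163(1):265--299, 2006.

\bibitem[Cal80]{Cal80}
A.~P. Calder\'on.
On an inverse boundary value problem (1980).
Reprinted in \emph{Comput. Appl. Math.}, 25(2-3):133--138, 2006.

\bibitem[Cov20]{Cov20}
G.~Covi.
Inverse problems for a fractional conductivity equation.
\emph{Nonlinear Anal.}, 193:111418, 2020.

\bibitem[CRZ22]{CRZ22}
G.~Covi, J.~Railo, and P.~Zimmermann.
The global inverse fractional conductivity problem.
\emph{arXiv:2204.04325}, 2022.

\bibitem[CY02]{CY02}
J.~Cheng and M.~Yamamoto.
Identification of convection term in a parabolic equation with a single measurement.
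\emph{Nonlinear Anal.}, 50:163--171, 2002.

\bibitem[DL92]{DL92}
R.~Dautray and J.-L. Lions.
\emph{Mathematical analysis and numerical methods for science and technology. Vol.~5}.
Springer-Verlag, Berlin, 1992.

\bibitem[DPV12]{DPV12}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136(5):521--573, 2012.

\bibitem[GRSU20]{GRSU20}
T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann.
Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement.
\emph{J. Funct. Anal.}, 279(1):108505, 2020.

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo, and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE}, 13(2):455--475, 2020.

\bibitem[KLLY21]{KLLY21}
Y.~Kian, Z.~Li, Y.~Liu, and M.~Yamamoto.
The uniqueness of inverse problems for a fractional equation with a single measurement.
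\emph{Math. Ann.}, 380:1465--1495, 2021.

\bibitem[KV84]{KV84}
R.~Kohn and M.~Vogelius.
Determining conductivity by boundary measurements.
\emph{Comm. Pure Appl. Math.}, 37(3):289--298, 1984.

\bibitem[LRZ25]{LRZ25}
Y.-H. Lin, J.~Railo, and P.~Zimmermann.
The Calder\'on problem for a nonlocal diffusion equation with time-dependent coefficients.
\emph{Rev. Mat. Iberoam.}, 41(3):1129--1172, 2025.
Statements are cited from arXiv:2211.07781.

\bibitem[Rie38]{Rie38}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem[RZ23]{RZ23}
J.~Railo and P.~Zimmermann.
Counterexamples to uniqueness in the inverse fractional conductivity problem with partial data.
\emph{Inverse Probl. Imaging}, 17(2):406--418, 2023.

\bibitem[RZ24]{RZ24}
J.~Railo and P.~Zimmermann.
Low regularity theory for the inverse fractional conductivity problem.
\emph{Nonlinear Anal.}, 239:113418, 2024.

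\bibitem[SU87]{SU87}
J.~Sylvester and G.~Uhlmann.
A global uniqueness theorem for an inverse boundary value problem.
\emph{Ann. of Math. (2)}, 125(1):153--169, 1987.

\bibitem[UZ26]{UZ26}
G.~Uhlmann and P.~Zimmermann.
Fractional Calder\'on problem with $L^\infty$-conductivities.
\emph{arXiv:2610.17524}, 2026.

\end{thebibliography}

\end{document}
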